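\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem,fullpage}
\newcommand{\PP}{\mathbb P}\newcommand{\FF}{\mathbb F}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}\newcommand{\cV}{\mathcal V}
\newcommand{\SL}{\operatorname{SL}}\newcommand{\GL}{\operatorname{GL}}
\newcommand{\NS}{\operatorname{NS}}\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\Fr}{\operatorname{Fr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Weak approximation on constant supersingular K3 surfaces}
\author{Claude}
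\date{Autonomous unpublished manuscript}

\begin{abstract}
Rational curves on a supersingular K3 surface satisfy a differential equation, which underlies Valloni's Brauer--Manin obstruction. Over $\overline{\FF}_p$ with $p\geq7$, we prove that this equation is the only obstruction to approximating finitely many smooth formal curves, centered outside a fixed finite set, by one rational curve. This holds for every Artin invariant. On the superspecial surface no point is excluded, and singular arcs of multiplicity prime to $p$ are allowed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $k=\overline{\FF}_p$ and let $X$ be a K3 surface over $k$. A $k(t)$-point of $X$ is a morphism $\PP^1\to X$, and a point over a completion of $k(t)$ is a formal arc. Weak approximation therefore asks whether one rational curve can match finitely many arcs to any given order. Over number fields, Skorobogatov \cite{Sko} conjectured that the Brauer group accounts for every failure of weak approximation on a K3 surface. The same question arises over function fields.

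Suppose that $X$ is supersingular, of Artin invariant $\sigma\in\{1,\dots,10\}$, and fix a nonzero $2$-form $\omega$. Let $C$ be the Cartier operator, and let $B_n\subset\Omega^1_X$ be the sheaf of forms on which $C^n$ is defined and vanishes. There is a unique section
\[
\eta\in H^0(X,\Omega^1_X/B_\sigma)\qquad\text{with}\qquad d\eta=\omega;
\]
see \S\ref{ss-eta}. Call an arc $\gamma\in X(k[[t]])$ \emph{exact} if $C^\sigma(\gamma^*\eta)=0$. For $f\colon\PP^1\to X$, the form $C^\sigma(f^*\eta)$ is regular on $\PP^1$, hence zero. So every germ of a rational curve is exact.

Valloni \cite{Val24} interpreted this condition, over finite constant fields, as a Brauer--Manin obstruction. He then showed that it is not the only obstruction for $p=2$ and $\sigma=1$: there are two smooth exact arcs which no rational curve approximates simultaneously \cite{Val26}. His argument is special to characteristic $2$, and his final comments leave open what happens in odd characteristic.

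The closest positive results concern points rather than arcs. Bogomolov and Tschinkel \cite{BT} constructed rational curves through finite sets of points on Kummer surfaces over $k$. Zou \cite{Zou} proved that $X$ is unirational if $\sigma\leq9$. A unirational parametrization of $X$ is inseparable, so it provides only finitely many tangent directions at a general point. For $\sigma=10$ and $p$ odd, it is not known in general whether any rational curve on $X$ moves.

\subsection{Main results}
From now on $p\geq7$. Let $\Sigma\subset X(k)$ be the set of points that lie on a singular fiber of every elliptic fibration of $X$. It is finite, and it is empty if $\sigma=1$ (Lemma \ref{lem-sigma}). The \emph{multiplicity} of an arc $\gamma$ is the least order of $\gamma^*u$, for $u$ a function vanishing at the center $\gamma(0)$. An arc of multiplicity one is \emph{immersed}.

Let $t_1,\dots,t_r\in\PP^1(k)$ be distinct, and identify the completed local ring at each $t_i$ with $k[[t]]$. We consider arcs $\gamma_1,\dots,\gamma_r$ in one of two situations:
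\begin{enumerate}
\item[(A)] $\sigma$ is arbitrary, and each $\gamma_i$ is immersed and centered outside $\Sigma$;
\item[(B)] $\sigma=1$, and each $\gamma_i$ has finite multiplicity prime to $p$.
\end{enumerate}

\begin{thm}\label{thm-main}
In Case (A) and in Case (B), the following are equivalent.
\begin{enumerate}
\item Every $\gamma_i$ is exact.
\item For every $n\geq1$ there is a morphism $f\colon\PP^1\to X$ whose expansion at $t_i$ is congruent to $\gamma_i$ modulo $t^n$ for all $i$.
\end{enumerate}
\end{thm}

The centers need not be distinct. In contrast with characteristic $2$, there is no interaction between different places. Together with Lemma \ref{lem-perturb}(2), the theorem determines the order to which rational curves are unconstrained.

\begin{corollary}
Any finite family of immersed arcs centered outside $\Sigma$ agrees modulo $t^{p^\sigma-1}$ with germs of a single morphism $\PP^1\to X$. This fails modulo $t^{p^\sigma}$, even for one arc.
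\end{corollary}

\begin{remark}
\begin{enumerate}
\item Let $X$ be superspecial and defined over $\FF_q$. The components of a point of the Brauer--Manin set over $\FF_q(t)$ are exact \cite[\S1]{Val26}. So any finite set of components of multiplicity prime to $p$ can be approximated, to any given precision, by a point over some $\FF_{q^d}(t)$.
\item We have no control of $d$, so we do not decide Skorobogatov's question over $\FF_q(t)$ itself. The primes $3$ and $5$, and arcs not covered by (A) or (B), also remain open.
\end{enumerate}
\end{remark}

\subsection{Strategy of the proof}
We start from one smooth rational curve $R\subset X$ and apply rational self-maps of $X$ to it. The arcs are treated one at a time, using maps that barely move the other arcs.

There are two ingredients. First, the center of a given arc is the image of a positive proportion of the points of $R(\FF_Q)$, for infinitely many $Q$. As in \cite{BT}, this uses that points of elliptic curves over $k$ are torsion. It also uses the sieve for primitive points of Gupta--Murty \cite{GM} and Hall--Voloch \cite{HV}. Second, for most $z\in R(\FF_Q)$ the stabilizer of $z$ in the automorphism group acts transitively on jets of exact immersed arcs defined over $\FF_Q$, up to reparametrization. By taking commutators, this reduces to a statement about the action on certain affine bundles. If that statement failed, either $T_X$ would have a connection, or $\Omega^1_X/B_n$ would have a nonzero section for some $n<\sigma$.

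\subsection{Organization}
Section \ref{s-exact} introduces $\eta$ and the self-maps. Section \ref{s-stab} studies stabilizers, and Section \ref{s-sieve} contains the sieve. Theorem \ref{thm-main} is proved in Section \ref{s-proof}. Appendix \ref{app} constructs the elliptic fibration used throughout.

\subsection*{Notations}
Put $L=k((t))$. We identify arcs with points of $X(L)$, with the $t$-adic topology. A \emph{ball} is a congruence class modulo some $t^n$. An arc is \emph{generic} if it lies on no algebraic curve. Local coordinates and their differentials have \emph{weight} one; thus $t^{w-1}dt$ has weight $w$. We write $\Fr$ for Frobenius and $\Omega$ for $\Omega^1_X$. For standard facts on K3 surfaces see \cite{Huy}.

\section{Exact arcs and rational self-maps}\label{s-exact}
This section sets up the operations that we may perform on an approximation problem.

\subsection{The form $\eta$}\label{ss-eta}
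We have $B_0=0$ and $B_1=d\cO_X$, and $B_{n+1}$ consists of the closed forms $\theta$ with $C\theta\in B_n$. By \cite{RS76} and the computations of van der Geer--Katsura \cite{GK} (see \cite[\S2.5.2]{Val24}),
\begin{equation}\label{eq-GK}
H^0(X,\Omega/B_n)=0\quad(0\leq n<\sigma),\qquad H^0(X,\Omega/B_\sigma)\neq0 .
\end{equation}
For $\sigma=1$, the section $\eta$ below is a restricted structure in the sense of \cite{BK}.

\begin{lemma}\label{lem-eta}
\begin{enumerate}
\item There is a unique $\eta\in H^0(X,\Omega/B_\sigma)$ with $d\eta=\omega$.
\item If $g\colon X\dashrightarrow X$ satisfies $g^*\omega=\omega$, then $g^*\eta=\eta$.
\item Let $\zeta\in H^1(X,B_\sigma)$ be the coboundary of $\eta$. The images of $C\zeta,\dots,C^{\sigma-1}\zeta$ in $H^1(X,\Omega)$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If a section $\eta$ has $d\eta=0$, then $C\eta$ is a section of $\Omega/B_{\sigma-1}$. It vanishes by \eqref{eq-GK}, so $\eta=0$. Hence $d$ maps $H^0(\Omega/B_\sigma)$ isomorphically onto $k\omega$.

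(2) The map $g$ is defined outside a finite set, and $\Omega/B_\sigma$ is locally free over $\cO_X^{p^\sigma}$. So $g^*\eta$ extends to $X$, and (1) applies.

(3) Let $\sigma\geq2$. By \eqref{eq-GK}, $\zeta\neq0$ and $H^1(B_n)\to H^1(\Omega)$ is injective for $n<\sigma$. As $\zeta$ maps to zero in $H^1(\Omega)$, it does not come from $H^1(B_{\sigma-1})$. The sequence $0\to B_{\sigma-1}\to B_\sigma\to B_1\to0$ then gives $C^{\sigma-1}\zeta\neq0$ in $H^1(B_1)$. Thus $v=C\zeta\in H^1(B_{\sigma-1})$ satisfies $C^{\sigma-2}v\neq0$ and $C^{\sigma-1}v=0$. So $v,\dots,C^{\sigma-2}v$ are independent.
\end{proof}

Let $\tilde\eta$ be a lift of $\eta$ to $\Omega$ near $\gamma(0)$. Then $\gamma$ is exact if and only if $\gamma^*\tilde\eta$ has no term of weight divisible by $p^\sigma$. In local coordinates, for $\varepsilon\in t^ak[[t]]^2$, Cartan's formula gives
\begin{equation}\label{eq-var}
(\gamma+\varepsilon)^*\tilde\eta-\gamma^*\tilde\eta
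=d(\tilde\eta(\varepsilon))+\omega(\varepsilon,\gamma')\,dt+(\text{weight}\geq2a).
\end{equation}
The first summand has no term of weight divisible by $p$.

\begin{lemma}\label{lem-perturb}
\begin{enumerate}
\item An exact arc of multiplicity prime to $p$ is a limit of generic exact arcs.
\item Every immersed arc is congruent to an exact arc modulo $t^{p^\sigma-1}$. At every point of $X$, this fails modulo $t^{p^\sigma}$ for some immersed arc.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the arc as $(x(t),y(t))$, where $d=\ord x(t)$ is its multiplicity and $p\nmid d$. Add $ct^a$ to $y(t)$, with $a>d$, and consider the terms of $\gamma^*\tilde\eta$ of weight divisible by $p$. By \eqref{eq-var}, those of weight less than $a+d$ do not change. If $p\mid a+d$, the term of weight $a+d$ changes by a nonzero multiple of $c$. So, to build an exact arc, we may choose the coefficient of $t^a$ freely when $p^\sigma\nmid a+d$, and it is determined otherwise. With $d=1$ this gives (2).

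In (1), every ball around the arc contains uncountably many exact arcs with the same $x(t)$. There are countably many curves on $X$, and each contains only finitely many of these arcs.
\end{proof}

\subsection{A group of automorphisms}
By Theorem \ref{thm-fib}, $X$ has an elliptic fibration $\pi$ with reduced fibers and a fiber of type $\mathrm I_1$ or $\mathrm I_2$, whose Jacobian has Mordell--Weil rank at least $8$. Sections of the Jacobian act on $X$ by translations, which preserve $\omega$. By Yu \cite{Yu} (see also \cite{Bra}), $X$ has an automorphism $\psi$ whose characteristic polynomial on $\NS(X)$ is an irreducible Salem polynomial of degree $22$. Replacing $\psi$ by a power, we assume $\psi^*\omega=\omega$.

Let $\Gamma$ be generated by $\psi$ and the translations of $\pi$. Let $\Pi$ be the $\Gamma$-orbit of the fibration $\pi$; it is infinite. The group $\Gamma$ is finitely generated, so $X$, $\omega$ and all elements of $\Gamma$ are defined over one finite field. All finite fields of definition below are taken to contain it. No eigenvalue of $\psi$ on $\NS(X)$ is a root of unity. Therefore:
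\begin{equation}\label{eq-inv}
\text{a proper closed subset of $X$ stable under a subgroup of finite index in $\Gamma$ is finite.}
\end{equation}

\begin{lemma}\label{lem-sigma}
The set $\Sigma$ is finite. It is empty if $\sigma=1$.
\end{lemma}
\begin{proof}
Finiteness follows from \eqref{eq-inv}. If $\sigma=1$, then $X$ is the Kummer surface of $E\times E$ with $E$ supersingular \cite{Ogus}. A point off the exceptional curves $\Theta_{ij}$, $i,j\in E[2]$, lies on a smooth fiber of one of the two projections to $E/\pm1$.

The $\Theta_{ij}$ are permuted transitively by automorphisms, so consider $\Theta_{00}$. Let $A_i$ and $A'_j$ be the images of $\{i\}\times E$ and $E\times\{j\}$, and let $a,b\in E[2]$ be distinct and nonzero. The curves $A_0,\Theta_{0a},A'_a,\Theta_{aa},A_a,\Theta_{ab},A'_b,\Theta_{0b}$ form a fiber of type $\mathrm I_8$ of a fibration with section $\Theta_{00}$. Hence $\Sigma\cap\Theta_{00}$ has at most $24$ points. But elementary matrices over $\operatorname{End}(E)$ act on $\Theta_{00}=\PP(\operatorname{Lie}E^2)$ through $\SL_2(\FF_{p^2})$, and all orbits of this group have more than $p^2$ points.
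\end{proof}

\subsection{Moves}
Let $\varpi$ be any elliptic fibration of $X$, with Jacobian $J$. The fiber class is primitive and $\NS(X)$ is $p$-elementary, so we can fix a divisor $D$ of degree $p$ on the fibers. For $x$ on a smooth fiber and $m\geq0$, put
\[
h(x)=[px-D]\in J,\qquad \mu_m(x)=x+m\,h(x).
\]
On each smooth fiber, $\mu_m$ is a translate of multiplication by $1+pm$. So $\mu_m$ is \'etale on the union of the smooth fibers, and $\mu_m^*\omega=\omega$.

\begin{lemma}\label{lem-small}
Let $\gamma$ be an arc not contained in a fiber of $\varpi$, and let $U$ be a neighborhood of $\gamma$. There are $N\geq1$ and a ball $U'\ni\gamma$ such that $\mu_m(U')\subset U$ whenever $N\mid m$.
\end{lemma}
\begin{proof}
In a Weierstrass model, let $J^c\subset J(L)$ be the open set of points congruent to the zero section modulo $t^c$. It meets each smooth fiber in a subgroup. The action of $J$ is continuous at $(0,\gamma)$, so $U'+J^c\subset U$ fiberwise, for some $c\geq1$ and some ball $U'\ni\gamma$. The quotient of $J_{\varpi(\gamma)}(L)$ by its subgroup $J^c$ is torsion, because $k=\overline{\FF}_p$. So $Nh(\gamma)\in J^c$ for some $N$. Shrink $U'$ so that $Nh(U')\subset J^c$.
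\end{proof}

\begin{defn}
A \emph{system} is a family $(\gamma_i,U_i)_{1\leq i\leq r}$ of exact arcs with open neighborhoods. It is \emph{solvable} if some $f\colon\PP^1\to X$ has its expansion at $t_i$ in $U_i$ for all $i$.

A \emph{move at $i$} consists of a rational map $g\colon X\dashrightarrow X$ and an exact arc $\delta$, such that $g$ is defined at the $L$-points $\delta$ and $\gamma_j$ $(j\neq i)$, with $g(\delta)\in U_i$ and $g(\gamma_j)\in U_j$. It replaces $\gamma_i$ by $\delta$, keeps the other arcs, and replaces every $U_j$ by $g^{-1}(U_j)$.
\end{defn}

If the new system is solved by $f$, the old one is solved by $g\circ f$.

Let $x$ lie on a smooth fiber $E$ of $\varpi$, and put $N'=pN\cdot\ord h(x)$. Let $w\in\operatorname{Pic}^0(E)$ have order prime to $N'$. Choose $m$ with $N'\mid m$ and $\ord w\mid1+pm$. Then
\begin{equation}\label{eq-mu}
N\mid m\qquad\text{and}\qquad\mu_m(x+w)=x+mh(x)+(1+pm)w=x .
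\end{equation}

\begin{lemma}\label{lem-move}
Consider a system of generic arcs with $\gamma_i(0)\notin\Sigma$, and let $Z\subset X$ be a curve. By moves at $i$ we can replace $\gamma_i$ by a generic arc of the same multiplicity centered outside $Z$.
\end{lemma}
\begin{proof}
The center $x$ lies on a smooth fiber $E$ of some $\varpi$. Take $N$ as in Lemma \ref{lem-small} for all $(\gamma_j,U_j)$ with $j\neq i$. In \eqref{eq-mu} the map $\mu_m$ is \'etale at $x+w$, so $\gamma_i$ lifts to an arc centered there. The lift is generic, has the same multiplicity, and is exact by Lemma \ref{lem-eta}(2). There are infinitely many choices of $w$. Take $\varpi'\in\Pi$ different from $\varpi$, and choose $x+w$ on a smooth fiber of $\varpi'$ not contained in $Z$. Now repeat along that fiber.
\end{proof}

\section{Stabilizers of points}\label{s-stab}
In this section we show that the stabilizer $\Gamma_z$ of most points $z$ acts transitively on jets of exact immersed arcs.

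\subsection{Linear parts}
Part (1) of the next lemma is a form of Voloch's $p$-descent \cite{Vol}.

\begin{lemma}\label{lem-shear}
Let $\varpi\in\Pi$. Let $\tau$ be the translation by a section $s$ of its Jacobian $J$ which is not divisible by $p$.
\begin{enumerate}
\item For $z$ outside finitely many fibers, some power of $\tau$ fixes $z$ and has as derivative a nontrivial transvection with axis tangent to the fiber.
\item Fix $n$. The $n$-jets at $z$ of powers of $\tau$ fixing $z$, for $z$ on smooth fibers, lie in a constructible subset of the jet bundle with finite fibers over $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $K$ be the function field of the base. The $j$-invariant has a pole of order $1$ or $2$. So $J_K$ is ordinary and $j\notin K^p$, whence $J(K^{\rm sep})[p]=0$. It follows that $s\notin pJ(K^{\rm sep})$. Put $T=[p]^{-1}(s)\sqcup(J[p]\smallsetminus J[p]^0)$. Over $K^{\rm sep}$, each connected component of $T$ has degree $p$ and no rational point. It is therefore the spectrum of an inseparable field extension. So over a dense open set of the base, $T$ is a smooth curve whose map to the base has zero differential. For $b$ in this set, $T$ has no section modulo $\mathfrak m_b^2$.

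Let $m$ be the order of $s(b)$, and suppose that $ms\equiv0$ modulo $\mathfrak m_b^2$. If $p\nmid m$, then $s$ is divisible by $p$ modulo $\mathfrak m_b^2$. If $p\mid m$, then $(m/p)s$ is a $p$-torsion point modulo $\mathfrak m_b^2$ with nonzero value at $b$. Both give a section of $T$, a contradiction. So $ms$ meets the zero section transversally at $b$, and $\tau^m$ is as required.

(2) Choose $M$ with $p^M>n$. For a local section $e$ of $J$ at $b$, the $n$-jet of $p^Me$ depends only on $e(b)$. Write $a=a_0+p^Ma_1$ with $0\leq a_0<p^M$, and put $e=a_1s$. If $\tau^a$ fixes $z$, then $a_0s(b)+p^Me(b)=0$, where $b=\varpi(z)$. This equation has finitely many solutions $(a_0,e(b))$. Take the set of jets of translations by $a_0s+p^Me$, for all $n$-jets $e$ satisfying it.
\end{proof}

We use Dickson's theorem \cite[Ch.~3, \S6]{Suz} in the following form. For $p\geq5$, a finite subgroup of $\SL_2(k)$ generated by transvections, not all with the same axis, is conjugate in $\GL_2(k)$ to $\SL_2(\FF_0)$ for a finite field $\FF_0$.

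\begin{lemma}\label{lem-linear}
Let $R\subset X$ be an irreducible curve. There is a finite field $\FF_q$ such that, for every extension $\FF_Q$, the derivative $\Gamma_z\to\SL_2(\FF_Q)$ is onto for all but $O(\sqrt Q)$ points $z\in R(\FF_Q)$.
\end{lemma}
\begin{proof}
The fibers of $\varpi\in\Pi$ are reduced. So their tangent lines form a saturated subsheaf $\ell_\varpi\simeq\cO(-2F_\varpi)$ of $T_X$, where $F_\varpi$ is the fiber class. These subsheaves are distinct, and two of them coincide along a nonzero divisor of class $2F_\varpi+2F_{\varpi'}$.

Some four of them have nonconstant cross-ratio. Otherwise, trivialize $\PP(T_X)$ over an open set by three of them. All $\ell_\varpi$ become constant sections there, so all the divisors just mentioned lie in the complement. Their union is then a $\Gamma$-stable curve, contrary to \eqref{eq-inv}.

Let $\chi$ be a nonconstant cross-ratio. The curves $\psi^nR$ have unbounded degree. So one of them lies in no level curve of $\chi$, in no divisor where two of the four lines coincide, and in no fiber of the four fibrations. Transporting by $\psi^n$, we may assume that this curve is $R$.

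For all but finitely many $z\in R(\FF_Q)$, Lemma \ref{lem-shear}(1) gives four transvections whose axes have cross-ratio $\chi(z)$. They generate a conjugate of some $\SL_2(\FF_0)$, and $\chi(z)\in\FF_0$. Apart from $O(\sqrt Q)$ points, $\chi(z)$ generates $\FF_Q$ over $\FF_p$. The transvections then generate $\SL_2(\FF_Q)$.
\end{proof}

Let $V$ be the standard representation of $\SL_2(\FF_Q)$. By Steinberg's theorem \cite{Ste}, the twists of $V$ and $\Sym^3V$ by the automorphisms of $\FF_Q$ are absolutely irreducible and pairwise non-isomorphic. In particular $V$ and $\Sym^3V$ are non-isomorphic simple $\FF_p[\SL_2(\FF_Q)]$-modules with endomorphism ring $\FF_Q$.

\begin{corollary}\label{cor-frob}
For $\cV=\Omega$ or $\Sym^3\Omega$, the map $H^1(X,\cV)\to H^1(X,\Fr^{e*}\cV)$ is injective for all $e$.
\end{corollary}
\begin{proof}
By the sequence $0\to\cO\to\Fr_*\cO\to B_1\to0$ and the inclusion $B_1\subset\Fr_*\Omega$, it suffices to show that $H^0(\Fr^{e*}\cV\otimes\Omega)=0$ for $e\geq1$. The action of $\Gamma$ on this space is defined over a finite field, so a normal subgroup of finite index acts trivially. Take $z$ as in Lemma \ref{lem-linear} with $Q$ large. The value of a section at $z$ is fixed by $\SL_2(\FF_Q)$, so it vanishes by Steinberg's theorem. Such points are Zariski dense.
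\end{proof}

\subsection{Two affine bundles}
Let $\cC$ be the bundle of torsion-free connections on $T_X$ preserving $\omega$. It is a torsor under $\Sym^3\Omega$. It is nontrivial, since a connection would force $c_2(X)=24$ to vanish in $H^2(X,\Omega^2)=k$.

The lifts of $\eta$ to $\Omega$ form a $B_\sigma$-torsor. Let $\cA$ be its push-out along $(C,\dots,C^{\sigma-1})\colon B_\sigma\to\Omega^{\oplus(\sigma-1)}$. For $\lambda\in k^{\sigma-1}\smallsetminus\{0\}$, let $\cA^\lambda$ be the $\Omega$-torsor obtained from $\cA$ by the linear form $\lambda$. It is nontrivial by Lemma \ref{lem-eta}(3).

The group $\Gamma$ acts on these affine bundles. Fix a lift $\tilde\eta$ near $z$, and for $g\in\Gamma_z$ put
\[
c_\nu(g)=C^\nu(g^*\tilde\eta-\tilde\eta),\qquad1\leq\nu<\sigma .
\]
Then $c_\nu(gh)=h^*c_\nu(g)+c_\nu(h)$, and $g$ acts on $\cA_z$ by $a\mapsto g^*a+(c_\nu(g)(z))_\nu$. In coordinates $x,y$ at $z$, the covector $c_\nu(g)(z)$ is given by the $p^\nu$-th roots of the coefficients of $x^{p^\nu-1}dx$ and $y^{p^\nu-1}dy$ in $g^*\tilde\eta-\tilde\eta$. So the actions on $\cC_z$ and $\cA_z$ depend constructibly on the $p^\sigma$-jet of $g$.

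\begin{prop}\label{prop-nofix}
Only finitely many $z\in X(k)$ are such that $\Gamma_z$ fixes a point of $\cC_z$, or a point of $\cA^\lambda_z$ for some $\lambda\neq0$.
\end{prop}
\begin{proof}
Let $\cP\to X\times P$ be either $\cC$, with $P$ a point, or the family of all $\cA^\lambda$, with $P=\mathbb A^{\sigma-1}\smallsetminus\{0\}$. Let $\Xi\subset\cP(k)$ be the set of $(z,\lambda,a)$ with $a$ fixed by $\Gamma_z$. It is $\Gamma$-stable. Suppose that its image in $X$ is infinite, hence dense by \eqref{eq-inv}.

Apply Lemma \ref{lem-shear} to two fibrations. For $z$ in a dense open set, we get two elements of $\Gamma_z$ whose derivatives are transvections with distinct axes. These derivatives generate a group containing $-1$, which acts by $-1$ on $\Omega_z$ and $\Sym^3\Omega_z$. So the two elements have at most one common fixed point in $\cP_{z,\lambda}$. By Lemma \ref{lem-shear}(2), over this open set $\Xi$ lies in a constructible set with finite fibers over $X\times P$.

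Let $\Xi_0$ be an irreducible component of the closure of $\Xi$ that dominates $X$. It is stable under a subgroup $\Gamma_0$ of finite index, and it is generically finite over its image in $X\times P$. It is not generically finite over its image in $P$, since otherwise $\Gamma_0$ would be finite. A component $Y$ of a general fiber of $\Xi_0\to P$ is therefore positive-dimensional, generically finite over its image in $X$, and stable under a subgroup of finite index. By \eqref{eq-inv}, $Y$ dominates $X$.

Thus $Y$ is a closed surface in one torsor $\cP^\lambda$. By \eqref{eq-inv} again, $Y\to X$ is finite outside a finite subset of $X$, and the maximal separable subextension of $k(Y)/k(X)$ has no branch curve. By purity and the simple connectedness of $X$, the extension $k(Y)/k(X)$ is purely inseparable. So some $\Fr^{e*}\cP^\lambda$ has a section outside a finite set, hence everywhere. This contradicts Corollary \ref{cor-frob}.
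\end{proof}

Let $\FF$ be a finite field, $z\in X(\FF)$, and $V$ the cotangent space at $z$ over $\FF$. Take $\tilde\eta$ and coordinates $x,y$ defined over $\FF$, with $\omega=dx\wedge dy$ at $z$. Write $H_f=f_x\partial_y-f_y\partial_x$. Suppose that $g\in\Gamma_z$ has trivial derivative. As $g$ preserves $\omega$, its quadratic part is $H_{f(g)}$ for a unique cubic form $f(g)\in\Sym^3V$. It acts on $\cC_z$ as translation by a fixed nonzero multiple of $f(g)$.

\begin{defn}
Let $\Gamma'\subset\Gamma$ be a subgroup. The point $z$ is \emph{rich} for $(\Gamma',\FF)$ if $\Gamma'_z\to\SL_2(\FF)$ is onto, and its kernel maps onto $W=\Sym^3V\oplus V^{\oplus(\sigma-1)}$ under $g\mapsto(f(g),c_1(g)(z),\dots,c_{\sigma-1}(g)(z))$.
\end{defn}

\begin{prop}\label{prop-rich}
Let $R\subset X$ be an irreducible curve and let $\Gamma'\subset\Gamma$ have finite index. There is a finite field $\FF_q$ such that, for every extension $\FF_Q$, all but $O(\sqrt Q)$ points of $R(\FF_Q)$ are rich for $(\Gamma',\FF_Q)$.
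\end{prop}
\begin{proof}
We may assume that $\Gamma'$ is normal and $Q>[\Gamma:\Gamma']$. Take $z$ as in Lemma \ref{lem-linear} and outside the finite set of Proposition \ref{prop-nofix}. The image $G$ of $\Gamma_z$ in the affine group of $\cC_z\times\cA_z$ is an extension of $\SL_2(\FF_Q)$ by an $\FF_p[\SL_2(\FF_Q)]$-submodule $W_z\subset W$.

If $W_z\neq W$, then $W_z$ is killed by the projection to $\Sym^3V$, or by the map to $V$ given by some $\lambda\neq0$. Then $G$ acts on $\cC_z$ or $\cA_z^\lambda$ through $\SL_2(\FF_Q)$. The central element $-1$ has a unique fixed point there, which is then fixed by $G$. This is excluded, so $W_z=W$.

The image of $\Gamma'_z$ is normal in $G$, of index less than $Q$. So it maps onto $\SL_2(\FF_Q)$, and it meets $W$ in a submodule of index less than $Q$, which must be $W$.
\end{proof}

\subsection{Transitivity on exact arcs}

\begin{prop}\label{prop-trans}
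Let $z$ be rich for $(\Gamma',\FF)$. Let $\gamma$ and $\delta$ be exact immersed arcs centered at $z$ and defined over $\FF$ modulo $t^{p^\sigma n}$. There are $g\in\Gamma'_z$ and a change of parameter $\rho$ with $g\circ\gamma\circ\rho\equiv\delta$ modulo $t^n$.
\end{prop}
\begin{proof}
After applying an element of $\Gamma'_z$ and choosing coordinates, we have $\gamma'(0)=\delta'(0)=\partial_x$.

For $j\geq1$, let $G_j$ be the group of $g\in\Gamma'_z$ which are the identity modulo $\mathfrak m_z^{j+1}$ and for which every $c_\nu(g)$ has weight at least $j$. The \emph{symbol} of $g\in G_j$ is $(\xi,\theta)$. Here $\xi$ is the vector field formed by the terms of degree $j+1$ of $g$, and $\theta=(\theta_\nu)$ is formed by the terms of weight $j$ of the $c_\nu(g)$. The symbols form an additive group $\mathfrak g_j$. Adjoin elements $e_\nu$ of weight $0$ to the space of $1$-forms, and let $g^*e_\nu=e_\nu+c_\nu(g)$. Then $g^*-1$ raises weights by at least $j$, and the symbol is its leading term. Taking commutators gives
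\[
(\xi,\theta)\in\mathfrak g_i,\ (\xi',\theta')\in\mathfrak g_j
\ \Longrightarrow\
([\xi,\xi'],\,L_\xi\theta'-L_{\xi'}\theta)\in\mathfrak g_{i+j}.
\]
By richness $\mathfrak g_1=W$. So $(H_{x^2y},0)\in\mathfrak g_1$, and $(H_{x^3y},0)\in\mathfrak g_2$ because $[H_{x^3},H_{xy^2}]=6H_{x^3y}$. These two fields send $x^w$ to $-wx^{w+1}$ and $-wx^{w+2}$. Use the first to raise $w$ by one, and the second to pass over a multiple of $p$. By induction, for all $a\in\FF$,
\begin{equation}\label{eq-symbols}
(ax^{j+1}\partial_y,0)\in\mathfrak g_j\ \text{ if }p\nmid j+2,\qquad
(0,(0,\dots,ax^{j-1}dx,\dots,0))\in\mathfrak g_j\ \text{ if }p\nmid j,
\end{equation}
where the nonzero entry may be in any position.

Put $\Phi_\nu(\gamma)=C^\nu(\gamma^*\tilde\eta)$. Then $\Phi_\nu(g\gamma)=\Phi_\nu(\gamma)+\gamma^*c_\nu(g)$ for $\nu<\sigma$, and $\Phi_\sigma(\gamma)=\Phi_\sigma(\delta)=0$. Say that $\gamma\sim_j\delta$ if $\gamma\equiv\delta$ modulo $t^{j+1}$ and $\Phi_\nu(\delta)-\Phi_\nu(\gamma)$ has weight at least $j$ for $1\leq\nu\leq\sigma$. We have $\gamma\sim_1\delta$. Suppose that $\gamma\sim_j\delta$ with $j<n$, and write
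\[
\delta-\gamma=(\alpha,\beta)t^{j+1}+\cdots,\qquad
\Phi_\nu(\delta)-\Phi_\nu(\gamma)=\epsilon_\nu t^{j-1}dt+\cdots .
\]
All of $\alpha,\beta,\epsilon_\nu$ lie in $\FF$.

Suppose that $p\mid j+2$. By \eqref{eq-var}, the coefficient of $\Phi_1(\delta)-\Phi_1(\gamma)$ in weight $(j+2)/p$ is $-\beta^{1/p}$. As $(j+2)/p<j$, we get $\beta=0$. Suppose that $p\mid j$ and $\nu<\sigma$. The coefficient of $\Phi_{\nu+1}(\delta)-\Phi_{\nu+1}(\gamma)$ in weight $j/p$ is $\epsilon_\nu^{1/p}$, so $\epsilon_\nu=0$.

In every case, \eqref{eq-symbols} provides $g\in G_j$ with symbol $(\beta x^{j+1}\partial_y,(\epsilon_\nu x^{j-1}dx)_\nu)$. The substitution $\rho(t)=t+\alpha t^{j+1}$ changes the $\Phi_\nu$ only in weight greater than $j$. Hence $g\circ\gamma\circ\rho\sim_{j+1}\delta$, and we conclude by induction.
\end{proof}

\section{Moving a point onto a curve}\label{s-sieve}
We now show that a point in general position is the image of many points of a given curve.

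Let $R\subset X$ be an irreducible curve. Any $22$ consecutive images of the fiber class of $\pi$ under $\psi$ span $\NS(X)_{\mathbb Q}$. So there are distinct $\varpi_1,\varpi_2\in\Pi$ for which $R$ is horizontal. Let $Z_R$ be the union of the singular fibers of $\varpi_1$, and of the fibers of $\varpi_1$ through the points where $R$ meets a singular or supersingular fiber of $\varpi_2$. This is a curve. In this section $\mu_m$ refers to $\varpi_1$.

\begin{prop}\label{prop-hit}
Let $x\in X(k)\smallsetminus Z_R$, let $N\geq1$, let $\Gamma'\subset\Gamma$ have finite index, and let $\FF_q$ be a finite field. There are $\kappa>0$ and infinitely many extensions $\FF_Q$ of $\FF_q$ with the following property. At least $\kappa Q$ points $z\in R(\FF_Q)$ satisfy $x=\mu_m(\tau(z))$ for some $\tau\in\Gamma'$ and some $m$ divisible by $N$.
\end{prop}

We use Igusa's theorems \cite{Ig59,Ig68} on a non-isotrivial elliptic curve over a function field in one variable over $k$. The Galois image in $\prod_{\ell\neq p}\SL_2(\ZZ_\ell)\times\ZZ_p^\times$ is open, and the inertia group at a potentially supersingular place has open image in $\ZZ_p^\times$.

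\begin{proof}
Let $E$ be the fiber of $\varpi_1$ through $x$, with origin $x$, and pick $y_0\in E\cap R$. Form $E\times_{\PP^1}R$ using $\varpi_2$, and let $Y$ be the normalization of a component through $(y_0,y_0)$. It has finite maps $y\colon Y\to E$ and $z\colon Y\to R$. Let $Y^\circ\subset Y$ be the open set over the smooth ordinary fibers of $\varpi_2$. Let $A\to Y^\circ$ be the pullback of the Jacobian of $\varpi_2$, with its section $\Delta=y-z$. There are points $c_0\in Y^\circ$ with $\Delta(c_0)=0$ and $c_1\in Y$ with $y(c_1)=x$.

Let $\Lambda\simeq\ZZ^8$ be a group of sections of the Jacobian whose translations lie in $\Gamma'$. Enlarge $q$ so that all these data are defined over $\FF_q$. By \eqref{eq-mu}, it suffices to find at least a constant times $Q$ points $c\in Y^\circ(\FF_Q)$ such that
\begin{equation}\label{eq-goal}
y(c)\text{ has order prime to }N'=pN\cdot\ord h(x),\qquad\Delta(c)\in\Lambda(c).
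\end{equation}

Fix a nonzero $s\in\Lambda$. For all large primes $\ell$, the geometric monodromy group of the torsor $[\ell]^{-1}(s)$ is $\FF_\ell^2\rtimes\SL_2(\FF_\ell)$. Indeed, it maps onto $\SL_2(\FF_\ell)$. If it contained no translation, the fixed point of $-1$ would give $s\in\ell A(k(Y))$, which fails for large $\ell$ by the Lang--N\'eron theorem. Choose $\ell_0\geq N'$ such that this holds for $\ell>\ell_0$, and let $S$ be the set of primes $\leq\ell_0$.

\smallskip\emph{Step 1: the primes in $S$.}
Let $T_1$ and $T_2$ be the products over $S$ of the \'etale Tate modules of $E$ and $A$. The compatible systems of division points of $y$ and of $\Delta$ form torsors under $T_1$ and $T_2$. The group $\pi_1(Y^\circ_{\FF_q})$ acts on them by affine maps. Let $H_1$, $H_2$ and $H\subset H_1\times H_2$ be the images of the geometric fundamental group.

We claim that $H$ has finite index in $H_1\times H_2$. The group $H_1$ is abelian, and its covers are unramified over all of $Y$. By Goursat's lemma, it suffices to show that an abelian quotient of $H_2$ in which all inertia groups die is finite. The translations in $H_2$ have finite image in such a quotient, because $a-1$ is injective on $T_2$ for the linear part $a$ of some element. The linear parts contribute a finite group by Igusa's theorems, since an open subgroup of $\prod_{\ell\in S\smallsetminus\{p\}}\SL_2(\ZZ_\ell)$ has finite abelianization. This proves the claim.

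Consider the pair formed by Frobenius at $c_1$ on the first torsor and Frobenius at $c_0$ on the second. By the claim, after enlarging $q$ this pair is the image $g$ of an element of $\pi_1(Y^\circ_{\FF_q})$ of degree one. Write $g$ as $v\mapsto av+b$ on $T=T_1\times T_2$. It has a fixed point, because $y(c_1)$ and $\Delta(c_0)$ are zero. Moreover $a-1$ is injective. So $(a-1)T$ is open and contains $b$, and every affine map close enough to $g$ has a fixed point.

Choose a finite quotient $\bar G$ of the monodromy group such that every element with the same image $\bar g$ as $g$ has a fixed point. Let $Y'\to Y^\circ$ be the \'etale cover defined by the subgroup of those $\varphi\in\pi_1(Y^\circ_{\FF_q})$ with $\bar\varphi=\bar g^{\deg\varphi}$. It is geometrically connected. Take $Q=q^e$ with $e\equiv1$ modulo $|\bar G|$. For $c\in Y'(\FF_Q)$, Frobenius at $c$ has a fixed point on both torsors. Hence $y(c)$ and $\Delta(c)$ have orders prime to $S$.

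\smallskip\emph{Step 2: the primes $\ell_0<\ell\leq Q^{2/9}$.}
For $c\in Y'(\FF_Q)$, let $\iota(c)$ be the index of $\Lambda(c)$ in $A_c(\FF_Q)$. Geometrically, $Y'\to Y^\circ$ is Galois and all prime factors of its degree lie in $S$. The group $\FF_\ell^2\rtimes\SL_2(\FF_\ell)$ is generated by elements of order $\ell$. So it is still the geometric monodromy group of $[\ell]^{-1}(s)$ over $Y'$.

The nonconstant affine functions $[\ell]^{-1}(s)\to\FF_\ell$ thus form a geometrically connected cover $Y'_\ell\to Y'$ of degree $\ell^3-\ell$. It is tamely ramified as $p\geq5$, so it has genus $O(\ell^3)$. If $\ell\mid\iota(c)$, some nonzero linear form on $A_c(\FF_Q)/\ell\simeq A_c[\ell]/(\Fr-1)$ kills $s(c)$. It gives $\ell(\ell-1)$ points of $Y'_\ell(\FF_Q)$ over $c$. By the Weil bound, the number of $c$ for which $\iota(c)$ has a prime factor in our range is at most
\[
\sum_{\ell_0<\ell\leq Q^{2/9}}\frac{Q+O(\ell^3\sqrt Q)}{\ell(\ell-1)}\leq\frac Q{\ell_0}+O(Q^{17/18}).
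\]

\smallskip\emph{Step 3: the primes $\ell>Q^{2/9}$.}
If such a prime divides $\iota(c)$, then $|\Lambda(c)|\leq M:=2Q^{7/9}$. By the pigeonhole principle, some nonzero element of $\Lambda$ with coordinates bounded by $M^{1/8}$ vanishes at $c$. There are $O(M)$ such elements. Each has $O(M^{1/4})$ zeros, as the height is a quadratic form up to a bounded function. So this case concerns $O(M^{5/4})=O(Q^{35/36})$ points.

\smallskip
We have $|Y'(\FF_Q)|=Q+O(\sqrt Q)$ and $\ell_0\geq7$. So for large $Q$ there are at least $Q/2$ points $c$ such that all prime factors of $\iota(c)$ lie in $S$. By Step 1, they satisfy \eqref{eq-goal}.
\end{proof}

\section{Approximation by rational curves}\label{s-proof}
Exactness is a closed condition satisfied by germs of rational curves. So (2) implies (1) in Theorem \ref{thm-main}. For the converse, we must solve every system whose arcs satisfy (A) or (B). By Lemma \ref{lem-perturb}(1), we may assume that all its arcs are generic. The two preceding sections combine as follows.

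\begin{lemma}\label{lem-combine}
Let $R$, $\varpi_1$ and $Z_R$ be as in \S\ref{s-sieve}, let $n\geq1$, and let $R^\circ\subset R$ be a dense open subset. Consider a system with $\gamma_i(0)\notin Z_R$, none of whose arcs lies in a fiber of $\varpi_1$. Then there are a subgroup $\Gamma'\subset\Gamma$ of finite index, a finite field $\FF$ over which $R$ is defined, a point $z\in R^\circ(\FF)$, a map $\mu\colon X\dashrightarrow X$ \'etale at $z$, and an exact arc $\delta$ centered at $z$, such that:
\begin{enumerate}
\item $z$ is rich for $(\Gamma',\FF)$;
\item $\mu(\delta)=\gamma_i$, and $\delta$ is defined over $\FF$ modulo $t^{p^\sigma n}$;
\item $\mu(g\gamma_j)\in U_j$ for all $g\in\Gamma'$ and $j\neq i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem-small} to $\varpi_1$ and the pairs $(\gamma_j,U_j)$ with $j\neq i$, obtaining $N$ and balls $U_j'$. Let $\Gamma'$ be the common stabilizer of these balls. It has finite index, since $\Gamma$ and the balls are defined over a finite field. Choose $\FF_q$ as in Proposition \ref{prop-rich}, and so large that $R$, the maps $\mu_m$, and $\gamma_i$ modulo $t^{p^\sigma n}$ are defined over it. For large $Q$, one of the points $z$ given by Proposition \ref{prop-hit} is rich and lies in $R^\circ$. Put $\FF=\FF_Q$ and $\mu=\mu_m\circ\tau$, and let $\delta$ be the lift of $\gamma_i$ at $z$.
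\end{proof}

\subsection{Proof of Theorem \ref{thm-main} in Case (A)}
Let $R\subset X$ be a smooth rational curve, for instance a component of a reducible fiber of $\pi$. By Lemma \ref{lem-move}, we may assume that all centers lie outside $Z_R$. We replace $\gamma_1,\dots,\gamma_r$ in turn by nonconstant arcs on $R$. As $R$ is horizontal for $\varpi_1$, Lemma \ref{lem-combine} applies at each stage.

At stage $i$, choose $n$ such that $U_i$ contains the ball of $\gamma_i$ modulo $t^n$, and apply Lemma \ref{lem-combine}. Let $\varepsilon$ be a parametrization of $R$ at $z$ defined over $\FF$. It is immersed, and it is exact because $R$ is rational. By Proposition \ref{prop-trans}, there are $g\in\Gamma'_z$ and $\rho$ with $g\circ\varepsilon\circ\rho\equiv\delta$ modulo $t^n$. Then $\mu\circ g$ and $\varepsilon\circ\rho$ form a move at $i$.

In the end all arcs lie on $R\simeq\PP^1$. The system is then solvable by weak approximation on $\PP^1$ over $k(t)$. \qed

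\subsection{Proof of Theorem \ref{thm-main} in Case (B)}
Since $\Sigma$ is empty, it suffices by Case (A) to make the arcs immersed one at a time. Suppose that $\gamma_i$ has multiplicity $d>1$, with $p\nmid d$. Here $\pi$ has a section $O$, which we take as origin, and a fiber of type $\mathrm I_e$ with $e\leq2$.

By Lemmas \ref{lem-move} and \ref{lem-combine} with $R=O$, we move the center of each $\gamma_j$ with $j\neq i$ onto $O$. Then we apply the same lemmas to $\gamma_i$, with $R$ the identity component of the fiber $\mathrm I_e$. Its center becomes a smooth point of that fiber. By Lemma \ref{lem-combine}(1) and (3), we can also make its tangent line transverse to the fiber. These moves preserve genericity and multiplicities.

Choose a parameter $b$ on the base such that the Tate period of the fiber is $b^e$. The arc $\gamma_i$ is given by a series $b(t)$ of order $d$ and a point $w\in k[[t]]^\times$ of the Tate curve $L^\times/b^{e\ZZ}$. The other arcs lie in the formal group of $\pi$. So there is $M\geq1$ such that fiberwise multiplication $[n]$ keeps them in their neighborhoods whenever $n\equiv1$ modulo $p^M$. Choose such an $n>0$ divisible by $2d$. Let $\delta$ be the arc over $b(t)$ with Tate coordinate
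\[
u=w^{1/n}\,b(t)^{1/d}\in L^\times .
\]
Then $[n]\delta=\gamma_i$, so $\delta$ is generic. It is exact by Lemma \ref{lem-eta}(2), since $[n]^*\omega=\omega$. We have $\ord u=1<d$. So $\delta$ is centered at the node of the fiber where $u$ and $b/u$ are local coordinates of $X$, and it is immersed. Thus $[n]$ and $\delta$ form the required move at $i$. \qed

\appendix
\section{An elliptic fibration of large rank}\label{app}
We obtain the fibration $\pi$ by prescribing its frame lattice. Zou \cite{Zou} does the same for $\sigma=9$.

\begin{thm}\label{thm-fib}
Let $p\geq7$. Every supersingular K3 surface $X$ has an elliptic fibration with reduced fibers, at least one reducible fiber, and a fiber of type $\mathrm I_1$ or $\mathrm I_2$, whose Jacobian has Mordell--Weil rank at least $8$. If $\sigma=1$, it can be chosen with a section.
\end{thm}

\begin{proof}
It suffices to find a primitive isotropic $f\in\NS(X)$ such that $f^\perp/\ZZ f$ has root system $A_1^{m}$, with $1\leq m\leq12$ and $m\neq8$. Indeed, after a change of sign and reflections, $f$ defines an elliptic fibration. Its singular fibers are of type $\mathrm I_1$, $\mathrm I_2$, II or III, and the rank is $20-m$. If no fiber were multiplicative, $j$ would be constant. The singular fibers would then be twelve of type II or eight of type III, giving $m=0$ or $m=8$.

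Let $\sigma=1$. As $p\geq7$, there is a supersingular elliptic curve $E$ with $J:=j(E)/1728\neq0$. Choose $\alpha$ with $\alpha^3=J^2$, and consider Inose's surfaces
\[
F^{(n)}\colon\ y^2=x^3-3\alpha x+u^n+u^{-n}-2(1-J).
\]
They are K3 surfaces for $n\leq6$, and $F^{(2)}$ is the Kummer surface of $E\times E$ \cite{Shi}. The map $F^{(6)}\dashrightarrow F^{(2)}$ is the quotient by a symplectic automorphism of order $3$. So the two surfaces have the same formal Brauer group, and $F^{(6)}$ is supersingular \cite{Art}. The nonzero section of $\Omega/B_1$ pulls back to $F^{(6)}$, which therefore has Artin invariant $1$ by \eqref{eq-GK}. Hence $X\simeq F^{(6)}$ by \cite{Ogus}. The singular fibers are multiplicative, and the discriminant is a constant multiple of
\[
(u^6-1)^2\,(u^{12}-2(1-2J)u^6+1).
\]
So $m=6$ if $J\neq1$, and $m=12$ if $J=1$.

Let $W_1$ be the frame lattice of this fibration, with roots $\pm r_1,\dots,\pm r_m$. We construct $p$-elementary sublattices $W_s$ of discriminant $p^{2s}$ for $2\leq s\leq9$. The space $W_s/pW_s^\vee$ is a nondegenerate quadratic space over $\FF_p$ of dimension $20-2s$. Given a nonzero isotropic vector $e_s$ in it, put
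\[
W_{s+1}=\{w\in W_s: w\cdot e_s\equiv0\bmod p\}.
\]
This lattice is $p$-elementary, since $pW_{s+1}^\vee$ is generated by $pW_s^\vee$ and a lift of $e_s$. Take $e_1=r_2+\dots+r_m+e'$, with $e'$ orthogonal to all the $r_i$ and chosen to make $e_1$ isotropic. This is possible since the orthogonal complement of the $r_i$ is nondegenerate of dimension at least $6$. For $2\leq s\leq8$, take $e_s$ in $r_1^\perp$, which is nondegenerate of dimension $19-2s\geq3$. Then $W_s$ has root system $A_1$ for $2\leq s\leq9$.

By Rudakov--Shafarevich \cite{RS81}, $\NS(X)$ is the unique even $p$-elementary lattice of signature $(1,21)$ and discriminant $-p^{2\sigma}$. With $U$ the hyperbolic plane, it is therefore $U\oplus W_\sigma$ for $2\leq\sigma\leq9$, and $U(p)\oplus W_9$ for $\sigma=10$. Take $f$ in the first summand.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Art} M. Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).
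\bibitem{BK} R. Bezrukavnikov and D. Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. 21 (2008).
\bibitem{BT} F. Bogomolov and Y. Tschinkel, \emph{Rational curves and points on K3 surfaces}, Amer. J. Math. 127 (2005).
\bibitem{Bra} S. Brandhorst, \emph{Automorphisms of Salem degree 22 on supersingular K3 surfaces of higher Artin invariant}, arXiv:1609.02348.
\bibitem{GK} G. van der Geer and T. Katsura, \emph{On a stratification of the moduli of K3 surfaces}, J. Eur. Math. Soc. 2 (2000).
\bibitem{GM} R. Gupta and M. R. Murty, \emph{Primitive points on elliptic curves}, Compositio Math. 58 (1986).
\bibitem{HV} C. Hall and J. F. Voloch, \emph{Towards Lang--Trotter for elliptic curves over function fields}, Pure Appl. Math. Q. 2 (2006).
\bibitem{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.
\bibitem{Ig59} J. Igusa, \emph{Fibre systems of Jacobian varieties III}, Amer. J. Math. 81 (1959).
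\bibitem{Ig68} J. Igusa, \emph{On the algebraic theory of elliptic modular functions}, J. Math. Soc. Japan 20 (1968).
\bibitem{Ogus} A. Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque 64 (1979).
\bibitem{RS76} A. N. Rudakov and I. R. Shafarevich, \emph{Inseparable morphisms of algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976).
\bibitem{RS81} A. N. Rudakov and I. R. Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, Current Problems in Mathematics 18 (1981).
\bibitem{Shi} T. Shioda, \emph{Kummer sandwich theorem of certain elliptic K3 surfaces}, Proc. Japan Acad. Ser. A 82 (2006).
\bibitem{Sko} A. N. Skorobogatov, \emph{Diagonal quartic surfaces}, Oberwolfach Reports (2009).
\bibitem{Ste} R. Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. 22 (1963).
\bibitem{Suz} M. Suzuki, \emph{Group theory I}, Springer, 1982.
\bibitem{Val24} D. Valloni, \emph{Differential forms and Brauer classes in positive characteristic}, arXiv:2412.01785.
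\bibitem{Val26} D. Valloni, \emph{The Brauer--Manin obstruction to weak approximation on a constant K3 surface}, arXiv:2611.33908.
\bibitem{Vol} J. F. Voloch, \emph{Explicit $p$-descent for elliptic curves in characteristic $p$}, Compositio Math. 74 (1990).
\bibitem{Yu} X. Yu, \emph{Elliptic fibrations on K3 surfaces and Salem numbers of maximal degree}, arXiv:1605.09260.
\bibitem{Zou} H. Zou, \emph{Rational multisections and unirationality of supersingular K3 surfaces}, arXiv:2611.26115.
\end{thebibliography}
\end{document}
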